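\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\D{{\mathcal{D}}}
\def\KK{{\mathcal{K}}}
\def\PP{{\mathcal{P}}}
\def\RR{{\mathcal{R}}}
\def\ZZ{{\mathcal{Z}}}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fm{{\mathfrak{m}}}
\def\fp{{\mathfrak{p}}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

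\title[Projective dimensions of triples]{Projective dimensions of triples of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe's addition, deletion and restriction theorems relate the projective dimensions of the logarithmic derivation modules of an arrangement, its deletion and its restriction, under two local hypotheses. We determine what holds without any hypothesis. In every dimension, over any infinite field of characteristic not two, we list all triples of projective dimensions that occur. The three numbers are independent unless the arrangement or its deletion is free. We also characterize the surjectivity of the Ziegler restriction map, and sharpen the division theorem for projective dimensions to an equality with a single exception.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and background}

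Let $\K$ be a field, $V=\K^\ell$ with $\ell\ge3$, and $S=\K[x_1,\ldots,x_\ell]$. For a central arrangement $\A$ in $V$, choose a defining form $\alpha_L$ of each $L\in\A$, and put $Q(\A):=\prod_{L\in\A}\alpha_L$ and
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_L)\in S\alpha_L\ \ (\forall L\in\A)\}.
$$
Fix $H\in\A$. Write $\alpha:=\alpha_H$, $\A':=\A\setminus\{H\}$, $\A^H:=\{L\cap H\mid L\in\A'\}$ and $S^H:=S/\alpha S$. We study the \textbf{type} of $(\A,H)$, by which we mean the triple
$$
(a,a',a''):=(\pd\A,\ \pd\A',\ \pd\A^H).
$$
Here $\pd\A:=\pd_SD(\A)$, and $\pd\A^H$ is computed over $S^H$. The three modules are reflexive, so
\begin{equation}\label{bounds}
0\le a,a'\le\ell-2,\qquad 0\le a''\le\ell-3.
\end{equation}

Terao's addition-deletion theorem \cite{T} concerns the type $(0,0,0)$. Abe \cite{A} extended it to all projective dimensions under local hypotheses, which we now recall. For $X$ in the intersection lattice $L(\A)$, let $\A_X$ be the set of members of $\A$ containing $X$. Codimensions are always taken in $V$. One says that $\A$ is \textbf{NMPD along $H$} (not of maximal projective dimension) if $\pd\A_X<\codim X-2$ for all $X\in L(\A)$ with $X\subset H$ and $\codim X\ge4$. The same term is used for $\A'$, with $\A'_X$ in place of $\A_X$. Reduction modulo $\alpha$ defines the \textbf{Euler restriction} $\rho^H:D(\A)\to D(\A^H)$, whose kernel is $\alpha D(\A')$. It is \textbf{locally surjective in codimension three} if the Euler restriction of $\A_X$ is surjective for all flats $X\subset H$ of codimension three.

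\begin{theorem}[\cite{A}, Theorems 1.5--1.7]\label{abe}
Suppose that $\A'$ is NMPD along $H$ and that $\rho^H$ is locally surjective in codimension three. Then $a=a'$ if $a''<a'$, $a\le a'+1$ if $a''=a'$, and $a=a''+1$ if $a''>a'$.
\end{theorem}

When $\A$ or $\A'$ is free, no local hypothesis is needed.

\begin{theorem}[\cite{A5}, Theorem 1.4; \cite{A}, Theorem 1.13]\label{free}
If $\A$ is free, then $\pd\A'\le1$. If $\A'$ is free, then $\rho^H$ is surjective.
\end{theorem}

On the other hand, a free arrangement may have a non-free restriction (Edelman and Reiner \cite{ER}), even one of arbitrarily large projective dimension (DiPasquale \cite{D}). Later work, such as \cite{A7} and \cite{C}, describes additions and deletions for arrangements close to free ones. Abe asked in \cite[Problem 6.3 (1)]{A} for addition-deletion results when NMPD fails.

\subsection{The addition-deletion theorem without hypotheses}

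Our main result answers this question by determining all types in every dimension.

\begin{theorem}[Classification of types]\label{main}
Let $\K$ be an infinite field of characteristic not two, let $\ell\ge3$, and let $a,a',a''$ be integers satisfying \eqref{bounds}. There is a pair $(\A,H)$ in $\K^\ell$ of type $(a,a',a'')$ if and only if one of the following holds:
\begin{itemize}
\item[(1)] $a=a'=a''=0$.
\item[(2)] $a'=0$ and $a=a''+1$.
\item[(3)] $a=0$ and $a'=1$.
\item[(4)] $a\ge1$ and $a'\ge1$.
\end{itemize}
\end{theorem}

The necessity follows from Theorem \ref{free}, and (1)--(3) are realized by known examples. The new part is (4). It says that, once $\A$ and $\A'$ are both non-free, there is no relation among $a,a',a''$ and $\ell$ other than \eqref{bounds}.

For instance, the type $(\ell-2,1,0)$ occurs. So adding one hyperplane with free restriction can raise the projective dimension from one to the maximum. Here $\A'$ is NMPD along $H$ because $a'=1$, so local surjectivity cannot be removed from Theorem \ref{abe}. Example \ref{pentagons} shows that NMPD cannot be removed either.

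To prove Theorem \ref{main}, we filter $D(\A)$ by a coordinate flag, as in the proof that supersolvable arrangements are free (\cite[Theorem 4.58]{OT}). We then force the graded pieces to be ideals of prescribed unions of codimension two subspaces. These ideals are built by Schwartau's liaison addition and the basic double links of Lazarsfeld and Rao (see \cite{MN}). Migliore, Nagel and Schenck \cite{MNS} used the same two operations to study singular schemes of arrangements.

\subsection{Surjectivity and the division theorem}

Under numerical hypotheses, we can strengthen the positive results of \cite{A}. Here $\K$ is arbitrary and $|\A|\ge2$. For $X\in\A^H$ let $m^H(X):=|\A_X|-1$. The module $D(\A^H,m^H)$ of the Ziegler restriction \cite{Z} consists of the $\theta\in\Der S^H$ with $\alpha_X^{m^H(X)}\mid\theta(\alpha_X)$ for all $X \in \A^H$. Put $D_H(\A):=\{\theta\in D(\A)\mid\theta(\alpha)=0\}$. Then $D(\A)=S\theta_E\oplus D_H(\A)$, where $\theta_E$ is the Euler derivation, and $\rho^H$ induces the \textbf{Ziegler restriction map}
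$$
\pi^H:D_H(\A)\to D(\A^H,m^H).
$$
Let $b_2$ denote the second Betti number, as in \cite[\S2]{A}. The \textbf{$b_2$-equality} and the \textbf{multi-$b_2$-equality} are, respectively,
$$
b_2(\A)=b_2(\A^H)+|\A^H|(|\A|-|\A^H|),\qquad b_2(\A)-|\A|+1=b_2(\A^H,m^H).
$$

\begin{theorem}\label{pisurj}
The following are equivalent:
\begin{itemize}
\item[(1)] $\pi^H$ is surjective.
\item[(2)] The multi-$b_2$-equality holds, and $\A$ is NMPD along $H$.
\item[(3)] The multi-$b_2$-equality holds, and no flat $X\subset H$ of codimension $c\ge4$ has both $\pd\A_X=c-2$ and $\pd(\A_X^H,m^H)=c-3$.
\end{itemize}
In this case $D_H(\A)$ and $D(\A^H,m^H)$ have the same graded Betti numbers, so $\pd\A=\pd(\A^H,m^H)$.
\end{theorem}

\begin{theorem}[Division theorem]\label{division}
Assume the $b_2$-equality, and that no flat $X\subset H$ of codimension $c\ge4$ has both $\pd\A_X=c-2$ and $\pd\A_X^H=c-3$. Then $\pi^H$ and $\rho^H$ are surjective, and either $a=a'=a''$ or $(a,a',a'')=(0,1,1)$.
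\end{theorem}

The implication (2)$\Rightarrow$(1) in Theorem \ref{pisurj} is \cite[Theorem 1.9]{A}. Condition (3) also covers \cite[Theorem 5.1 (1)]{A}, which assumes local freeness along $H$. Theorem \ref{division} refines \cite[Theorem 5.4]{A}, which gives $a'=a''\ge a$ when $\A$ is NMPD along $H$. Our hypothesis may be checked, flat by flat, on either $\A$ or $\A^H$.

In \S2 we recall known results and construct the ideals we need. In \S3 we study the filtration, and in \S4 we prove Theorem \ref{main}. Theorems \ref{pisurj} and \ref{division} are proved in \S5. Two open problems are stated in \S6.

\section{Preliminaries}

The following results are used only in \S5.

\begin{theorem}[\cite{AY}, \cite{A2}; see \cite{A}, Theorems 2.20, 2.21 and 2.26]\label{known}
\ 
\begin{itemize}
\item[(1)] The multi-$b_2$-equality holds if and only if the Ziegler restriction map of $\A_X$ is surjective for all flats $X\subset H$ of codimension at most three.
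\item[(2)] The $b_2$-equality implies the multi-$b_2$-equality, and it implies that $D(\A^H)=D(\A^H,m^H)+S^H\theta_E$.
\end{itemize}
\end{theorem}

From here to the end of \S4, $\K$ is infinite. A choice is \textbf{generic} if it avoids a proper Zariski closed set, which may depend on the earlier choices. In this section $R$ is a polynomial ring in $n\ge3$ variables, and $\pd I$ is the projective dimension of the ideal $I$ as a module.

\begin{define}
A \textbf{linear ideal} is a finite non-empty intersection of ideals each generated by two independent linear forms. These primes are its \textbf{components}.
\end{define}

A linear ideal $I$ has height two, so $\pd I\ge1$. For a linear form $\beta$, the ideal $I:\beta$ is the intersection of the components not containing $\beta$. If $f_1,f_2$ are coprime products of linear forms, and the primes $(L_1,L_2)$ given by the pairs of factors are pairwise distinct, then $(f_1,f_2)$ is their intersection. Indeed, it is unmixed and generically reduced.

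\begin{lemma}[Liaison addition and basic double link]\label{liaison}
Let $I_1$ be a linear ideal, and let $I_2$ be a linear ideal or $R$. Let $f_1\in I_1$ and $f_2\in I_2$ be coprime homogeneous polynomials of positive degree. Assume that $f_1$ lies in no component of $I_2$, and $f_2$ in no component of $I_1$. Then
$$
I:=I_1\cap I_2\cap(f_1,f_2)=f_2I_1+f_1I_2,\qquad \pd I=\max\{\pd I_1,\pd I_2\}.
$$
\end{lemma}

\noindent
\textbf{Proof}.
If $f_2g_1+f_1g_2\in I_1\cap I_2$, then $f_2g_1\in I_1$, so $g_1\in I_1$. Similarly $g_2\in I_2$. This proves the first formula and gives an exact sequence $0\to R\to I_1\oplus I_2\to I\to0$. Hence $\Ext^i(I,R)\simeq\Ext^i(I_1\oplus I_2,R)$ for $i\ge2$. Since neither $I$ nor $I_1$ is free, the second formula follows.\owari

\begin{lemma}\label{phi}
Let $k\ge2$, let $\gamma,z_1,\ldots,z_k$ be independent linear forms, and put
$$
\Phi_k=\Phi(\gamma;z_1,\ldots,z_k):=\bigcap_{1\le i\le j\le k-1}(z_{i+1}+\gamma,\ z_j).
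$$
\begin{itemize}
\item[(1)] $\pd\Phi_k=1$ and $\pd(\Phi_k:\gamma)=k-1$.
\item[(2)] Let $\beta$ be a linear form independent of $\gamma,z_1,\ldots,z_k$, and let $\Psi_k:=\Phi_k\cap(\beta,\gamma)$. Then $\pd\Psi_k=k$ and $\pd(\Psi_k:\beta)=1$.
\end{itemize}
\end{lemma}

\noindent
\textbf{Proof}.
Let $f_k:=\prod_{i=2}^{k}(z_i+\gamma)$. For $k\ge3$, Lemma \ref{liaison} gives
$$
\Phi_k=\Phi_{k-1}\cap(f_k,z_{k-1})=z_{k-1}\Phi_{k-1}+(f_k).
$$
By induction, $\pd\Phi_k=1$, and the image $\overline\Phi_k$ of $\Phi_k$ in $R/(\gamma)$ is $z_2\cdots z_{k-1}\cdot(z_1,\ldots,z_k)$. So $\pd_R\overline\Phi_k=k$, and the exact sequence
$$
0\to\Phi_k:\gamma\stackrel{\cdot\gamma}{\longrightarrow}\Phi_k\to\overline\Phi_k\to0
$$
proves (1). Likewise $\Phi_k/\Psi_k$ is isomorphic to the ideal $(z_1,\ldots,z_k)$ of $R/(\beta,\gamma)$, which has projective dimension $k+1$ over $R$. Since $\Psi_k:\beta=\Phi_k$, we obtain (2).\owari

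\begin{prop}\label{pair}
Let $\beta\ne0$ be a linear form and $1\le p,q\le n-2$. There is a linear ideal $I\subset R$ with $\pd I=p$ and $\pd(I:\beta)=q$.
\end{prop}

\noindent
\textbf{Proof}.
By Lemma \ref{phi}, there is a linear ideal $I_1$ such that $(\pd I_1,\pd(I_1:\beta))$ is $(1,q)$ if $p\le q$, and $(p,1)$ if $p>q$. There is also a linear ideal $I_2$ with $\pd I_2=\min\{p,q\}$. Let $f_i$ be a product of generic linear forms, one from each component of $I_i$. Move $I_2$ and $f_2$ by a generic linear automorphism. Then $I:=I_1\cap I_2\cap(f_1,f_2)$ is a linear ideal, and $I:\beta=(I_1:\beta)\cap I_2\cap(f_1,f_2)$. Apply Lemma \ref{liaison} to both.\owari

\section{The level filtration}

We regard an arrangement as a finite set of non-zero linear forms up to scalars. Let $S^{(i)}:=\K[x_1,\ldots,x_i]$. A linear form has \textbf{level} $i$ if it lies in $S^{(i)}$ but not in $S^{(i-1)}$. A form of level $\ell$ is a \textbf{top form}. Two distinct forms of level $i$ can be scaled to $x_i-\lambda$ and $x_i-\lambda'$, and their \textbf{difference} is the form $\lambda-\lambda'$, of smaller level. Let $\A_{>i}$ be the set of members of $\A$ of level greater than $i$, and let $Q_i$ be the product of those of level $i$.

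\begin{define}
Put $D^{(i)}(\A):=\{\theta\in D(\A)\mid\theta(x_j)=0\ (j<i)\}$, and define ideals of $S$ by
$$
\fb_i(\A):=\{\theta(x_i)\mid\theta\in D^{(i)}(\A_{>i})\},\qquad \fa_i(\A):=\fb_i(\A):Q_i.
$$
A member $\tau\in\A$ of level $i$ is \textbf{superfluous} if $\fa_i(\A\setminus\{\tau\})=\fa_i(\A)$.
\end{define}

Note that $\fa_\ell(\A)=S$, and that $\fa_i(\A)$ does not depend on the members of level less than $i$.

\begin{prop}\label{tower}
Assume that for each $i$, either $\fa_i(\A)=S$ or $\A$ has a superfluous member of level $i$. Then $\pd\A=\max_i\pd\fa_i(\A)$.
\end{prop}

\noindent
\textbf{Proof}.
Write $\fa_i=\fa_i(\A)$. A derivation $\theta\in D^{(i)}(\A_{>i})$ lies in $D(\A)$ if and only if $Q_i\mid\theta(x_i)$. So $\theta\mapsto\theta(x_i)/Q_i$ gives an exact sequence
$$
0\to D^{(i+1)}(\A)\to D^{(i)}(\A)\to\fa_i\to0.
$$
It suffices to show that its connecting maps for $\Tor^S(-,\K)$ vanish. This is clear if $\fa_i=S$. Let $\tau$ be superfluous of level $i$. The sequence maps to the one for $\A\setminus\{\tau\}$, by the identity on the left and by multiplication by $\tau$ on $\fa_i$. This multiplication is zero on $\Tor^S(\fa_i,\K)$, so the connecting maps vanish by naturality.\owari

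\begin{lemma}\label{extend}
Let $\sigma_j=x_k-\lambda_j$ $(1\le j\le m)$ be distinct forms of level $k$, and let $\theta:S^{(k-1)}\to S$ be a derivation. Assume that each pair $i\ne j$ satisfies one of the following:
\begin{itemize}
\item[(1)] $\theta(\lambda_i-\lambda_j)\in(\lambda_i-\lambda_j)$.
\item[(2)] $\theta(\lambda_i-\lambda_j)\in(\sigma_i,\sigma_j)$, and this ideal contains no third $\sigma_h$.
\end{itemize}
Then $\theta$ extends to $S^{(k)}$ so that $\theta(\sigma_j)\in(\sigma_j)$ for all $j$.
\end{lemma}

\noindent
\textbf{Proof}.
We must show that $(\theta(\lambda_j))_j$ is zero in the cokernel $E$ of the injection $S/(\prod_j\sigma_j)\to\bigoplus_jS/(\sigma_j)$. At a prime of height at least three in the support of $E$, both modules have depth at least two, so $E$ has positive depth. At a prime containing at most one $\sigma_j$, $E$ vanishes. So every associated prime of $E$ has the form $\fp=(\sigma_i,\sigma_j)$. It therefore suffices to find, for each such $\fp$, a polynomial congruent to $\theta(\lambda_h)$ modulo $\sigma_h$ for all $\sigma_h\in\fp$.

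In case (2) this is the Chinese remainder theorem. In case (1), write $\theta(\lambda_i-\lambda_j)=g\cdot(\lambda_i-\lambda_j)$. Then $\theta(\lambda_i)+g\sigma_i$ works, because $\lambda_h-\lambda_i$ is a scalar multiple of $\lambda_j-\lambda_i$.\owari

Call a pair of top forms of $\A$ \textbf{uncovered} if its difference has level $\ell-1$ and is not in $\A$.

\begin{lemma}\label{top}
Assume that the ideal $(\sigma,\sigma')$ of each uncovered pair contains no third top form of $\A$. Then $\fa_{\ell-1}(\A)$ is the intersection of these ideals. Every member of level $\ell-1$ that is not a difference of top forms is superfluous.
\end{lemma}

\noindent
\textbf{Proof}.
If $h$ lies in the intersection, then $hQ_{\ell-1}\partial_{x_{\ell-1}}$ extends to an element of $D(\A)$ by Lemma \ref{extend}. Conversely, such an extension preserves $(\sigma,\sigma')$. Applying it to the difference of an uncovered pair gives $hQ_{\ell-1}\in(\sigma,\sigma')$, and no factor of $Q_{\ell-1}$ lies in this prime. The last assertion follows from the first.\owari

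Let $\C$ be a finite set of forms of level greater than $i$, and $\KK$ a finite set of forms of level $i$. Let $\D$ run over the finite sets of forms of level $i$ disjoint from $\KK$, and put
$$
\fa^{\KK}(\C):=\bigcup_{\D}\ \bigl(\fb_i(\C):Q(\D)\bigr).
$$
A property holds for \textbf{large} $\D$ if it holds for all such $\D$ containing a fixed one.

\begin{lemma}\label{large}
\ 
\begin{itemize}
\item[(1)] If $i\ge2$ and $\D$ is large, then $\fa_i(\C\cup\D)=\fa^\KK(\C)$, and $\D$ has a superfluous member.
\item[(2)] Assume that no member of $\KK$ arises from $\C$ by repeatedly taking differences. Then $\fa_i(\C\cup\D)=S$ for large $\D$.
\end{itemize}
\end{lemma}

\noindent
\textbf{Proof}.
(1) The union is directed, so it is attained at some $\D_0$. There are infinitely many forms of level $i$, and every $\D\supsetneq\D_0$ works.

(2) The closure of $\C$ under taking differences is finite. Let $\D_0$ be its part of level $i$. By Lemma \ref{extend} (1), $Q(\D_0)\partial_{x_i}$ extends, one level at a time, to a logarithmic derivation of the closure. So $Q(\D_0)\in\fb_i(\C)$.\owari

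Suppose that $H$ and all members of $\A$ of level at least $k$ have been chosen, with $H$ among them. Apply Lemma \ref{large} (2) with $\KK=\emptyset$ for $i=k-1,\ldots,1$ in turn. It allows us to choose the lower levels of $\A$ so that $\fa_i$ is the unit ideal for all $i<k$, simultaneously for $\A$, $\A'$ and $\A^H$. Here $S^H$ is given the coordinates $x_j$, omitting the one indexed by the level of $\alpha$. We call this \textbf{completing below level $k$}.

\begin{lemma}\label{sigma}
Let $I$ be a linear ideal in $n\ge3$ variables, and $\beta\neq0$ a linear form. There is a finite set $\Sigma\ni\beta$ of forms, any three of them independent, such that each component of $I$ is generated by two members of $\Sigma$. In generic coordinates the members of $\Sigma$ have level $n$, and the differences of the pairs in $\Sigma$ are distinct forms of level $n-1$.
\end{lemma}

\noindent
\textbf{Proof}.
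Take $\beta$, one generic form from each component containing $\beta$, and two generic forms from each other component. When a new form is chosen in a component, at most one earlier form lies there. So the new form avoids the spans of all pairs of earlier forms, as well as the other components. Distinct pairs then span distinct planes, and a generic hyperplane in the space of linear forms meets these planes in distinct lines.\owari

We write $\PP(\Sigma)$ for the set of differences of those pairs in $\Sigma$ that do not generate a component of $I$.

\section{Proof of Theorem \ref{main}}

We use two constructions. In the first, $H$ has level $\ell$. In the second, it has level $\ell-2$.

\begin{prop}\label{first}
Let $\ell\ge4$, and let $(a,a',a'')$ satisfy \eqref{bounds} with $a,a'\ge1$. If $a''=0$ or $a=\ell-2$, then this type occurs in $\K^\ell$.
\end{prop}

\noindent
\textbf{Proof}.
By Proposition \ref{pair}, take a linear ideal $I\subset S$ with $\pd I=a$ and $\pd(I:\alpha)=a'$. Choose $\Sigma\ni\alpha$ and coordinates by Lemma \ref{sigma}. We may take $x_\ell=\alpha$ and identify $S^H$ with $S^{(\ell-1)}$.

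If $a''\ge1$, take a linear ideal $I''=\fp_1\cap\cdots\cap\fp_s$ of $S^{(\ell-1)}$ with $\pd I''=a''$. Move it generically, so that no $\fp_j$ contains a difference of members of $\Sigma$. If $a''=0$, let $s=0$ and $I''=S^{(\ell-1)}$. Choose, in this order, generic linear forms $\nu_j\in\fp_j$, $\tau\in S^{(\ell-1)}$ and $\nu_j'\in\fp_j$. Put
$$
\C:=\Sigma\cup\{\alpha+\nu_1',\ldots,\alpha+\nu_s'\}\cup\PP(\Sigma)\cup\{\nu_1,\ldots,\nu_s,\tau\}.
$$
Let $\RR$ consist of the $\nu_j$, $\tau$ and all differences of top forms of $\C$. Then:
\begin{itemize}
\item[(i)] Any three top forms of $\C$ are independent.
\item[(ii)] No difference involving some $\alpha+\nu_j'$ lies in $\C$, and none of $\nu_1,\ldots,\nu_s,\tau$ is a difference of top forms.
\item[(iii)] The only members of $\RR$ in $\fp_j$ are $\nu_j$ and $\nu_j'$, and $\nu_j'$ arises only from the pair $\alpha,\alpha+\nu_j'$.
\end{itemize}
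Indeed, each $\nu_j'$ varies in a plane, and these conditions exclude only finitely many affine lines in it.

Now choose $x_1,\ldots,x_{\ell-1}$ generically in $S^{(\ell-1)}$. Then all members of $\RR$ have level $\ell-1$, their differences have level $\ell-2$, and pairs spanning distinct planes have distinct differences. Let $\KK$ be the set of differences of the pairs $\nu_j,\nu_j'$. By (iii), no other pair in $\RR$ has its difference in $\KK$. Add to $\C$ a large set $\D$ of forms of level $\ell-2$, disjoint from $\KK$ and containing all the other differences of pairs in $\RR$. Complete below level $\ell-2$, and call the result $\A$.

The uncovered pairs of $\A$ are those generating a component of $I$ and those involving some $\alpha+\nu_j'$. By Lemma \ref{top}, $\fa_{\ell-1}(\A)$ arises from $I$ by intersecting successively with the ideals $(P_j,\alpha+\nu_j')$, where $P_j$ is the product of the preceding top forms. So $\pd\fa_{\ell-1}(\A)=a$ by Lemma \ref{liaison}. The same argument, starting from $I:\alpha$, gives $\pd\fa_{\ell-1}(\A')=a'$. In both arrangements $\tau$ is superfluous.

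By (iii), no member of $\KK$ arises from $\C\setminus\{\alpha\}$ by taking differences. So $\fa_{\ell-2}(\A')=S$ by Lemma \ref{large} (2), and $\pd\A'=a'$ by Proposition \ref{tower}.

The top forms of $\A^H$ lie in $\RR$, and its uncovered pairs are exactly the pairs $\nu_j,\nu_j'$. By Lemma \ref{top}, $\fa_{\ell-2}(\A^H)=I''$. Since $\D$ is large, it has a superfluous member. Hence $\pd\A^H=a''$.

Finally, Lemma \ref{large} (1) and Proposition \ref{tower} give $\pd\A=\max\{a,\pd\fa_{\ell-2}(\A)\}$. If $a''=0$, then $\KK=\emptyset$ and $\fa_{\ell-2}(\A)=S$. If $a=\ell-2$, the maximum is $a$ by \eqref{bounds}.\owari

\begin{prop}\label{second}
Let $1\le a,a''\le\ell-3$ and $1\le a'\le\ell-2$. Then the type $(a,a',a'')$ occurs in $\K^\ell$.
\end{prop}

\noindent
\textbf{Proof}.
Put $\alpha:=x_{\ell-2}$ and $b:=\min\{a,a'\}$. Identify $S^H$ with the subring generated by the other variables.

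\medskip\noindent
\textit{Step 1. Two ideals.}
Take a linear form $\beta\in S^H$ and a linear ideal $I_0\subset S^H$ with
$$
\pd I_0=b,\qquad\pd(I_0:\beta)=a''.
$$
Choose $\Sigma\ni\beta$ and coordinates of $S^H$ by Lemma \ref{sigma}. Viewed in $S$, the members of $\Sigma$ are top forms, which we scale to be monic in $x_\ell$. Their differences are distinct and have level $\ell-1$.

Next we define linear ideals $I$ and $I^-$ of $S$.
\begin{itemize}
\item If $a\ge a'$, let $I=I^-:=\Phi(\alpha;z_1,\ldots,z_{a+1})$ with generic $z_i\in S^{(\ell-1)}$. By Lemma \ref{phi}, $\pd I=1$ and $\pd(I:\alpha)=a$.
\item If $a<a'$, let $I:=\Phi(\gamma;z_1,\ldots,z_{a'-2},\kappa_0,\xi-\gamma)\cap(\alpha,\gamma)$. Here $\gamma,z_i\in S^{(\ell-1)}$ and $\kappa_0\in S^{(\ell-2)}$ are generic, and $\xi$ is a monic top form chosen in Step 2. By Lemma \ref{phi}, $\pd I=a'$ and $\pd(I:\alpha)=1$. Only one component involves $\xi$, so $I=I^-\cap(\xi,\kappa_0)$, where $I^-$ is the intersection of the other components.
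\end{itemize}
The bounds on $a$ and $a'$ ensure that the forms used are independent. In both cases
\begin{equation}\label{max}
\max\{b,\pd(I:\alpha)\}=a,\qquad\max\{b,\pd I\}=a'.
\end{equation}
Each component of $I^-$ is generated by a form of level $\ell-1$ and a form of level $\ell-2$. Let $\KK$ consist of $\alpha$ and the forms of level $\ell-2$ lying in components of $I$. Put $f:=\prod_{\kappa\in\KK}\kappa\in I$. When $a\ge a'$, everything below involving $\xi$, $\xi'$ or $\kappa_0$ is to be omitted.

\medskip\noindent
\textit{Step 2. The arrangement.}
Make the following generic choices in order.
\begin{itemize}
\item Choose scalars $t_\kappa$, and put $\beta_\kappa:=\beta+t_\kappa\kappa$ for $\kappa\in\KK$.
\item Choose two forms of level $\ell-1$ in each component of $I^-$, and let $\ZZ$ be the set of all of them.
\item Move $I^-$ and $\ZZ$, together with $\gamma$ and the $z_i$, by $x_{\ell-1}\mapsto x_{\ell-1}+\mu$, for a linear form $\mu\in S^{(\ell-2)}$. This does not change $\KK$.
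\item Choose a scalar $t$ and the form $\xi$, and put $\xi':=\xi+t\kappa_0$.
\end{itemize}
Let $\C$ consist of the top forms
$$
\Sigma\cup\{\beta_\kappa\mid\kappa\in\KK\}\cup\{\xi,\xi'\}
$$
and the forms of level $\ell-1$
$$
\PP(\Sigma)\cup\{\beta_\kappa-\sigma\mid\kappa\in\KK,\ \sigma\in\Sigma\setminus\{\beta\}\}\cup\ZZ.
$$
Add a large set $\D$ of forms of level $\ell-2$ disjoint from $\KK$, add $\alpha$, and complete below level $\ell-2$. This defines $\A$.

\medskip\noindent
\textit{Step 3. Level $\ell-1$.}
The uncovered pairs of $\A$ and of $\A'$ are the pairs generating a component of $I_0$, and the pairs consisting of one of $\xi,\xi'$ and a top form other than these two. None of their ideals contains a third top form, since the $\beta_\kappa$ involve $x_{\ell-2}$ and $\xi$ is generic. By Lemma \ref{top},
$$
\fa_{\ell-1}(\A)=\fa_{\ell-1}(\A')=I_0S\cap(P,\xi\xi'),
$$
where $P$ is the product of the other top forms. This ideal has projective dimension $b$ by Lemma \ref{liaison}. The members of $\ZZ$ are superfluous.

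Modulo $\alpha$, the form $\beta_\alpha-\sigma$ becomes $\beta-\sigma$. So in $\A^H$ no pair in $\Sigma$ containing $\beta$ is uncovered. The pairs generating components of $I_0:\beta$ remain uncovered, and their ideals contain no third top form. Indeed, as regards $\beta_\kappa$ and $\beta_\kappa-\sigma$, this holds for $t_\kappa=0$, hence for generic $t_\kappa$. As regards $\ZZ$, $\xi$ and $\xi'$, it holds because $\mu$ and $\xi$ are generic modulo $\alpha$. Thus the preceding computation applies to $\A^H$, with $I_0:\beta$ in place of $I_0$. All lower levels of $\A^H$ have been completed, so Proposition \ref{tower} gives $\pd\A^H=a''$.

\medskip\noindent
\textit{Step 4. Differences lying in $\KK$.}
For $\B\subset\C$, let $\B^+$ be $\B$ together with those differences of its top forms that have level $\ell-1$. Put $\C_1:=\C\setminus\{\beta\}$. We claim that the only pairs in $\C_1^+$ with difference in $\KK$ are:
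\begin{itemize}
\item[(a)] the two members of $\ZZ$ chosen in one component of $I^-$;
\item[(b)] $\beta-\sigma$ and $\beta_\kappa-\sigma$, where $\beta-\sigma\in\PP(\Sigma)$;
\item[(c)] $\xi$ and $\xi'$, or $\xi-\sigma$ and $\xi'-\sigma$ for another top form $\sigma$ of $\C_1$.
\end{itemize}
Let $Y:=\bigcup_{\kappa\in\KK}\K\kappa$. Since $\ell-2\ge2$, this is a proper closed subset of the space of linear forms in $S^{(\ell-2)}$. We have $t_\kappa\kappa-t_{\kappa'}\kappa'\notin Y$ for $\kappa\neq\kappa'$, which settles the top forms. Scale the forms of level $\ell-1$ to be monic. We check that all unlisted pairs differ by an element outside $Y$.

First consider the forms coming from pairs in $\Sigma$, possibly with $\beta$ replaced by some $\beta_\kappa$. Two coming from different pairs differ, when all $t_\kappa=0$, by a non-zero form of level less than $\ell-2$. This lies outside $Y$, and it stays outside for generic $t_\kappa$. Two coming from the same pair are as in (b), or differ by a multiple of $t_\kappa\kappa-t_{\kappa'}\kappa'$.

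Members of $\ZZ$ from different components are generic points of two distinct affine lines, so they differ by an element outside $Y$. The choice of $\mu$ handles a member of $\ZZ$ paired with a form of the previous paragraph.

Finally, pair $\xi-\sigma$ or $\xi'-\sigma$ with another form. Varying the $S^{(\ell-2)}$-part of $\xi$ translates their difference arbitrarily, unless the other form is $\xi-\sigma'$ or $\xi'-\sigma'$, where $\sigma$ and $\sigma'$ have the same coefficient of $x_{\ell-1}$. In that case either $\sigma=\sigma'$, which is (c), or the difference is a multiple of $t_\kappa\kappa-t_{\kappa'}\kappa'+\varepsilon t\kappa_0$ with $\kappa\neq\kappa'$ and $\varepsilon\in\{0,\pm1\}$. This lies outside $Y$ for generic $t$, and the claim is proved.

\medskip\noindent
\textit{Step 5. Level $\ell-2$.}
Let $U$ be the product of the forms $\beta-\sigma$ lying in $\PP(\Sigma)$. We show that
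\begin{equation}\label{key}
\fa^\KK(\C)=I\cap(f,\beta U)=\beta U\cdot I+(f).
\end{equation}
By the choice of $\mu$ and $\xi$, no factor of $\beta U$ lies in a component of $I$. So the second equality is Lemma \ref{liaison}.

Suppose that $L,L'\in\C$ have difference $\kappa\in\KK$. Every element of $D(\C)$ preserves the prime $(L,L')=(L,\kappa)$, whose only form of level $\ell-2$ is $\kappa$. Hence $\fa^\KK(\C)\subset(L,\kappa)$. Apply this to the pairs (a) and (b), the pair $\xi,\xi'$, and the pairs $\beta,\beta_\kappa$. We get $\fa^\KK(\C)\subset I\cap(f,\beta U)$.

For the converse we use two rules for $\B\subset\C$. The first is
$$
L\cdot\fa^\KK(\B\setminus\{L\})\subset\fa^\KK(\B),
$$
which follows by multiplying derivations by $L$. The second is that $h\in\fa^\KK(\B)$ whenever the following holds:
\begin{itemize}
\item[$(*)$] If $L,L'\in\B^+$ have difference $\kappa\in\KK$ and $\kappa\nmid h$, then they have level $\ell-1$, and $(L,L')$ contains $h$ and no third member of $\B^+$.
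\end{itemize}
To see this, let $\D_0$ be the set of differences in $\B^+$ that have level $\ell-2$ and are not in $\KK$. By $(*)$ and Lemma \ref{extend}, $hQ(\D_0)\partial_{x_{\ell-2}}$ extends to $S^{(\ell-1)}$ so as to be logarithmic along the members of $\B^+$ of level $\ell-1$. Then every pair of top forms satisfies Lemma \ref{extend} (1), and the derivation extends to an element of $D(\B)$.

Put $I_1:=I^-\cap(f,U)$. By Step 4 and the second rule,
$$
I_1\subset\fa^\KK(\C_1\setminus\{\xi\}),\qquad I_1\cap(\kappa_0)\subset\fa^\KK(\C_1),\qquad f\in\fa^\KK(\C).
$$
The ideal $I_1$ is extended from $S^{(\ell-1)}$, and $S=S^{(\ell-1)}[\xi]$. So the first rule gives
$$
UI\subset I_1\cap(\xi,\kappa_0)=\xi I_1+\bigl(I_1\cap(\kappa_0)\bigr)\subset\fa^\KK(\C_1).
$$
If $a\ge a'$, we simply have $UI\subset I_1\subset\fa^\KK(\C_1)$. By the first rule again, $\beta UI\subset\fa^\KK(\C)$. This proves \eqref{key}.

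Since $\D$ is large, we conclude that
$$
\fa_{\ell-2}(\A')=I\cap(f,\beta U),\qquad
\fa_{\ell-2}(\A)=\fa_{\ell-2}(\A'):\alpha=(I:\alpha)\cap(f/\alpha,\beta U).
$$
Some member of $\D$ is superfluous in $\A'$, hence also in $\A$. By Lemma \ref{liaison}, the two ideals have projective dimensions $\pd I$ and $\pd(I:\alpha)$. Now Step 3, Proposition \ref{tower} and \eqref{max} give $\pd\A=a$ and $\pd\A'=a'$.\owari

\noindent
\textbf{Proof of Theorem \ref{main}}.
If $a'=0$, Theorem \ref{free} gives an exact sequence
\begin{equation}\label{euler}
0\to D(\A')\stackrel{\cdot\alpha}{\longrightarrow}D(\A)\stackrel{\rho^H}{\longrightarrow}D(\A^H)\to0
\end{equation}
with $D(\A')$ free and $\pd_SD(\A^H)=a''+1$. So $a=a''+1$ if $a''\ge1$, and $a\le1$ if $a''=0$. Thus (1) or (2) holds. If $a'\ge1$, Theorem \ref{free} shows that (3) or (4) holds.

We turn to existence. Taking the product with an empty arrangement raises $\ell$ and preserves the type. The Boolean arrangement realizes (1).

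For (2), let $Q(\A)=x_1\cdots x_k(x_1+\cdots+x_k)$ with $k=a+2$, and let $\alpha$ be the last factor. Then $D_H(\A)$ is the module of syzygies of $x_1,\ldots,x_k$, of projective dimension $k-2$. Also $\A'$ is Boolean, and $\A^H$ is the same arrangement for $k-1$.

For (3) with $a''=0$, take $Q(\A)=z(x^2-z^2)(y^2-z^2)$ and $\alpha=z$. Then $\A$ is free and $\A'$ consists of four generic planes. For $a''\ge1$ we use DiPasquale's example \cite{D}, and include the short computation. Let $r=a''+2$, $e_i=x_i-x_{i+1}$ for $i<r$, $e_r=x_r+x_1$, and
$$
Q(\A)=z\prod_{i=1}^r(x_i^2-z^2)e_i,\qquad\alpha=z.
$$
Elements of $D_H(\A)$ are given by $\theta(x_i)=(x_i^2-z^2)g_i$, with $g_i-g_{i+1}\in(e_i)$ for $i<r$ and $g_r+g_1\in(e_r)$. These $r$ combinations of the $g_i$ are independent in characteristic not two, so $\A$ is free. Elements of $D(\A^H)$ are given by $\theta(x_i)=x_ig_i$, with $g_i-g_{i+1}\in(e_i)$ for $i<r$ and $g_r-g_1\in(e_r)$. So $D(\A^H)$ is the direct sum of $S^H$ and the module of syzygies of $e_1,\ldots,e_r$, and $\pd\A^H=r-2$. By the necessity already proved, $a'=1$.

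For (4) with $\ell=3$, take five generic planes. For $\ell\ge4$, apply Propositions \ref{first} and \ref{second}.\owari

\section{Surjectivity, division and an example}

In this section $\K$ is arbitrary. Put $M:=D_H(\A)$ and $N:=D(\A^H,m^H)$. The map $\pi^H$ identifies $M/\alpha M$ with a submodule of $N$. The next proof is a local form of Yoshinaga's argument \cite{Y}, which also underlies \cite[Theorem 5.1]{A}.
\medskip

\noindent
\textbf{Proof of Theorem \ref{pisurj}}.
Assume (1). Then $N=M/\alpha M$, so a minimal free resolution of $M$ reduces to one of $N$. Localizing at a flat $X\subset H$ with $\codim X\ge4$ gives $\pd\A_X=\pd(\A_X^H,m^H)\le\codim X-3$. With Theorem \ref{known} (1), this proves (2) and the last assertion. Clearly (2) implies (3).

Assume (3), and suppose that $\pi^H$ is not surjective. Choose a flat $X\subset H$ of least codimension such that the Ziegler restriction map of $\A_X$ is not surjective, and replace $\A$ by the essentialization of $\A_X$. Then $\ell\ge4$ by Theorem \ref{known} (1), and $\coker\pi^H$ is non-zero of finite length. Let $\fm=(x_1,\ldots,x_\ell)$. Since $M$ and $N$ have depth at least two, local cohomology gives an exact sequence
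$$
0\to\coker\pi^H\to H^2_\fm(M)\stackrel{\cdot\alpha}{\longrightarrow}H^2_\fm(M)\to H^2_\fm(N).
$$
So $H^2_\fm(M)\ne0$. This module has finite length, because it is dual to $\Ext^{\ell-2}_S(M,S)$ and $M$ is reflexive. Hence multiplication by $\alpha$ is not surjective on it, and $H^2_\fm(N)\ne0$. Thus $\pd_SM=\ell-2$ and $\pd_{S^H}N=\ell-3$, contradicting (3).\owari

\noindent
\textbf{Proof of Theorem \ref{division}}.
Write $D(\A^H)=S^H\theta_E\oplus N_0$. The module $N\cap S^H\theta_E$ is free, generated by $\prod_{X\in\A^H}\alpha_X^{m^H(X)-1}\theta_E$. So Theorem \ref{known} (2) gives an exact sequence $0\to S^H\to N\to N_0\to0$. As in \cite[Lemma 3.4]{A}, we get
$$
\pd_{S^H}N\le\pd\A^H\le\max\{\pd_{S^H}N,1\},
$$
and the same holds after localizing at any flat in $H$. Hence Theorem \ref{pisurj} (3) holds. So $\pi^H$ is surjective, and $a\le a''\le\max\{a,1\}$. By Theorem \ref{known} (2), $\rho^H$ is surjective too. In \eqref{euler} we have $\pd_SD(\A^H)=a''+1>a$, so $a'=a''$.\owari

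The $b_2$-equality alone does not imply the conclusion of Theorem \ref{abe} or of Theorem \ref{division}.

\begin{example}\label{pentagons}
Let $r\ge2$, and define $\A$ in $\K^{3r+1}$ by
$$
Q(\A)=\alpha\prod_{i=1}^ru_iv_iw_i(\alpha-u_i-v_i-w_i).
$$
All localizations in codimension three are Boolean. So the $b_2$-equality holds, and $\rho^H$ is locally surjective in codimension three. The module $D_H(\A)$ is a direct sum of modules of syzygies of four independent linear forms, so $a=2$. The restriction is a product of copies of four generic planes in $\K^3$, so $a''=1$. Finally, $\theta\mapsto\theta(\alpha)$ identifies $D(\A')/D_H(\A)$ with
$$
\bigcap_{i=1}^r(\alpha,u_i,v_i,w_i)=(\alpha)+\prod_{i=1}^r(u_i,v_i,w_i),
$$
which has projective dimension $2r+1$. The type is therefore $(2,2r+1,1)$.
\end{example}

\section{Further problems}

Theorem \ref{main} does not say which types survive when $\rho^H$ is required to be surjective. In particular, we have not settled the following case of Theorem \ref{abe}.

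\begin{problem}
Can $\rho^H$ be surjective for a pair of type $(a,k,k)$ with $a\le k-2$?
\end{problem}

Propositions \ref{first} and \ref{second} hold over every infinite field, and the characteristic was used only for (3).

\begin{problem}
Does Theorem \ref{main} hold over all infinite fields of characteristic two? Which types occur over a fixed finite field?
\end{problem}

\end{document}
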